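\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[The optimal $\rho$-value in embedding degree eight]{The optimal $\rho$-value for pairing-friendly elliptic curves of embedding degree eight}
\author{Claude}
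\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complete families of ordinary pairing-friendly elliptic curves with embedding degree $8$ and $\rho$-value arbitrarily close to the lower bound $1$. The best previous value was $5/4$, due to Brezing and Weng. Our families have discriminant $1$ and $\rho$-value $1+1/(2j)$ for every odd $j\geq 3$. We also classify the complete families of $\rho$-value exactly $1$ with embedding degree $k\in\{8,12\}$ and CM field inside $\Q(\zeta_k)$: they all come from the Barreto--Naehrig family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper treats the parameters of pairing-friendly elliptic curves as integral points on a surface fibered in conics. Vieta involutions of the conics turn one polynomial family of parameters into a sequence of families of growing degree, while the degree of the cofactor stays fixed. We use them to determine the infimum of the $\rho$-value in embedding degree $8$. The same fibration classifies certain families of $\rho$-value $1$, in cases that were partially treated by Okano \cite{Oka12,Oka16}.

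\subsection*{Families with small $\rho$-value}

Consider an elliptic curve over a prime field $\F_q$ with $q+1-t$ points, and a prime $r\neq q$ dividing $q+1-t$. The \emph{embedding degree} $k$ is the order of $q$ modulo $r$. Pairing-based cryptography needs curves for which $k$ is small and $r$ is large. The ratio $\rho=\log q/\log r$ compares the size of the field with that of the useful subgroup. Most constructions take the parameters to be values of polynomials.

\begin{definition}\label{def:family}
Let $k\geq 3$ and let $D$ be a squarefree positive integer. A \emph{complete family} with embedding degree $k$ and discriminant $D$ is a triple $(t,r,q)$ of polynomials in $\Q[X]$ such that:
\begin{itemize}
\item[(F1)] $r$ and $q$ are irreducible and have positive leading coefficients;
\item[(F2)] $r$ divides $q+1-t$ and $\Phi_k(t-1)$, where $\Phi_k$ is the $k$-th cyclotomic polynomial;
\item[(F3)] $4q-t^2=Dy^2$ for some $y\in\Q[X]$;
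\item[(F4)] for every prime $p$, there is an integer at which $t,r,q$ take integer values and $qr$ is prime to $p$.
\end{itemize}
Its \emph{$\rho$-value} is $\deg q/\deg r\geq 1$. The family is \emph{ideal} if its $\rho$-value is $1$.
\end{definition}

This is the prime-field case of the definition of Freeman--Scott--Teske \cite[Section 2]{FST10}, with the local condition imposed on $q$ and $r$ together. When $t$ is an integer and $q,r$ are large primes, complex multiplication gives an ordinary curve with these parameters. Condition (F4) says that no congruence prevents this from happening.

How small $\rho$ can be for a given $k$ is a basic open problem of the subject. It goes back to the request of Boneh--Lynn--Shacham \cite{BLS01} for suitable curves of embedding degree greater than $6$. Families with $\rho=1$ were found by Miyaji--Nakabayashi--Takano \cite{MNT01} for $k=3,4,6$, by Barreto--Naehrig \cite{BN06} for $k=12$, and by Freeman \cite{Fre06} for $k=10$. Among these, only the Barreto--Naehrig family is complete; the others replace (F3) by a Pell equation. To our knowledge, there has been no other fixed $k$ for which ordinary families were known to approach $\rho=1$.

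For $k=8$, the record is $\rho=5/4$, obtained by Brezing--Weng \cite{BW05} with $D=3$ (see \cite[Section 8]{FST10}). With $D=1$, the value $3/2$ was obtained by Tanaka--Nakamula \cite{TN07} and Kachisa--Schaefer--Scott \cite{KSS08}. Our main result closes the gap between $5/4$ and $1$.

\begin{maintheorem}\label{thm:main}
For every odd integer $j\geq 3$, there is a complete family $(t,r,q)\in\Z[X]^3$ with embedding degree $8$ and discriminant $1$ such that
\[
\deg r=4j,\qquad \deg q=4j+2.
\]
Its $\rho$-value is $1+\frac{1}{2j}$.
\end{maintheorem}

\begin{remark}
The case $j=3$ gives $\rho=7/6$. Appendix \ref{sec:appendix} exhibits such a family with small coefficients. Theorem \ref{thm:main} is unconditional. As for the earlier complete families, the further assertion that $q$ and $r$ are simultaneously prime infinitely often is a case of Schinzel's hypothesis, and we do not prove it.
\end{remark}

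The geometric ingredients of the proof are:
\begin{itemize}
\item a pencil of conics whose four base points encode the divisibility condition (F2) (Lemma \ref{lem:base});
\item two Vieta involutions, applied alternately to an asymptote of one of these conics (Proposition \ref{prop:vieta}).
\end{itemize}
These give (F2) and (F3). Most of the work lies in (F1) and (F4), for which the arithmetic ingredients are:
\begin{itemize}
\item a degeneration of the conic to a parabola, which proves irreducibility for the generic asymptote (Proposition \ref{prop:generic});
\item Siegel's theorem, which transfers irreducibility to asymptotes indexed by the solutions of a Pell equation (Proposition \ref{prop:special});
\item Hensel's lemma, applied to a whole orbit at once, which removes the denominators (Lemma \ref{lem:local}).
\end{itemize}

Several of these ideas have precedents. Fixing the cofactor to obtain a conic is the method of \cite{MNT01} and Scott--Barreto \cite{SB06} for $k=3,4,6$. Vieta involutions for quadratic divisibility problems are classical; see Mills \cite{Mil53}. The total space of our pencil is a twisted form of a Mordell--Schinzel surface of bidegree $(2,2)$, which is of affine type in the trichotomy of de Saint Germain--Zhang \cite{dSGZ26}. Starting from an asymptote is how one obtains the familiar polynomial solutions of $a^2+b^2=x^2(ab+1)$. Dujella \cite{Duj11} used polynomial recurrences to approach an optimal exponent in Hall's conjecture.

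\subsection*{Ideal families}

The only known ideal complete family is that of Barreto--Naehrig,
\[
t_{\mathrm{BN}}=6X^2+1,\qquad q_{\mathrm{BN}}=36X^4+36X^3+24X^2+6X+1,
\]
with $r_{\mathrm{BN}}=q_{\mathrm{BN}}+1-t_{\mathrm{BN}}$, $k=12$, and $D=3$. Okano \cite{Oka12} and Sha \cite{Sha13} showed that various cyclotomic families are not ideal. Okano \cite{Oka16} later excluded ideal families for $k=3,4,6$, and excluded many candidates for $k=8,12$. For the latter two degrees, we give the full classification when the CM field lies in the cyclotomic field.

\begin{maintheorem}\label{thm:ideal}
Let $k\in\{8,12\}$ and suppose that $\sqrt{-D}\in\Q(\zeta_k)$. If $(t,r,q)$ is an ideal complete family with embedding degree $k$ and discriminant $D$, then $(k,D)=(12,3)$, and $t=t_{\mathrm{BN}}(U)$ and $q=q_{\mathrm{BN}}(U)$ for some $U\in\Q[X]$.
\end{maintheorem}

\begin{maincorollary}[of Theorems \ref{thm:main} and \ref{thm:ideal}]
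The $\rho$-values of complete families with embedding degree $8$ and discriminant $1$ have infimum $1$, and this infimum is not attained.
\end{maincorollary}

\begin{remark}
Both proofs use the fact that $\Q(\zeta_k,\sqrt{-D})$ has degree $4$, the number of base points of a pencil of conics. They do not address pairs $(k,D)$ for which this field is larger.
\end{remark}

\section{A pencil of conics}\label{sec:pencil}

\subsection{The base points}

Until Section \ref{sec:ideal}, we take $k=8$ and $D=1$. On the affine plane with coordinates $(m,n)$, put $\pi=m+in$ and $\bar\pi=m-in$, and define
\begin{align*}
t&=\pi+\bar\pi=2m, & N&=q+1-t=(m-1)^2+n^2,\\
q&=\pi\bar\pi=m^2+n^2, & G&=m^2-2mn-n^2.
\end{align*}
Then $4q-t^2=(2n)^2$, so (F3) holds along every polynomial curve in this plane. We also have
\begin{equation}\label{eq:G-pi}
2G=(1+i)\pi^2+(1-i)\bar\pi^2.
\end{equation}

\begin{lemma}\label{lem:base}
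The polynomial $\Phi_8(t-1)$ lies in the ideal $(N,G)$ of $\Z[m,n]$.
\end{lemma}

\begin{proof}
Modulo $N$ we have $q\equiv t-1$, and therefore
\[
(t-1)^4+1\equiv t^4-4qt^2+2q^2=\pi^4+\bar\pi^4=2G\cdot(m^2+2mn-n^2).\qedhere
\]
\end{proof}

We thus look for polynomial curves on which $N$ and $G$ have a large common factor.

\subsection{Coordinates along the asymptotes}

Let $\Gamma$ be the affine conic $g^2-2f^2=1$. Write $R=\Z[f,g]/(g^2-2f^2-1)$, and let $L$ be its field of fractions. Define elements of $R$ by
\[
S=2f^2-2fg+g^2,\qquad C=4fg-2f^2-g^2.
\]
They satisfy
\begin{equation}\label{eq:SC}
S+C=2fg,\qquad 2S+C=2f^2+g^2,\qquad 2S^2-C^2=1.
\end{equation}
Further put
\begin{align*}
A&=Cg+2Sf, & c&=CS(2S+C),\\
B&=Cf+Sg, & E&=C^3+4SC^2+4S^2C+4S^3.
\end{align*}
We introduce coordinates $(a,b)$ and $(\alpha,\beta)$ by
\begin{equation}\label{eq:coords}
\begin{aligned}
m&=fa+gb, &\qquad a&=\alpha-Cg,\\
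n&=(f-g)a+(g-2f)b, &\qquad b&=\beta-Cf.
\end{aligned}
\end{equation}
This change of coordinates has determinant $g^2-2f^2=1$. In the pencil spanned by $N$ and $G$, we single out
\[
H=SG-CN,\qquad M=2SN-CG.
\]

\begin{lemma}\label{lem:HM}
We have $N=CH+SM$ and $G=2SH+CM$. Moreover,
\[
H=2\alpha\beta-c,\qquad M=\alpha^2+2\beta^2-2A\alpha-4B\beta+E.
\]
\end{lemma}

\begin{proof}
The first two identities follow from $2S^2-C^2=1$. Substituting \eqref{eq:coords} gives
\begin{equation}\label{eq:q-ab}
q=Sa^2+2Cab+2Sb^2,\qquad G=Ca^2+4Sab+2Cb^2.
\end{equation}
Since $N=q-2(fa+gb)+1$, it follows that
\[
H=2ab+2C(fa+gb)-C,\qquad M=a^2+2b^2-4S(fa+gb)+2S.
\]
Now pass to $(\alpha,\beta)$. The constant terms become $-C(2Cfg+1)$ and $C^2(2f^2+g^2)+8SCfg+2S$. By \eqref{eq:SC}, these equal $-c$ and $E$.
\end{proof}

\subsection{Vieta involutions}

The line $\alpha=0$ is an asymptote of the hyperbola $H=0$. Its point $(\alpha,\beta)=(0,x)$ lies on the conic $M=\lambda H$, where
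\begin{equation}\label{eq:lambda}
\lambda=-\frac{2x^2-4Bx+E}{c}.
\end{equation}
The parameter $\lambda$ is a polynomial in $x$ because $H$ is constant on the asymptote. Define $w_j\in R[1/c][x]$ by $w_{-1}=0$, $w_0=x$, and
\begin{equation}\label{eq:rec}
w_{j+1}+w_{j-1}=
\begin{cases}
2\lambda w_j+2A & \text{if $j$ is even},\\
\lambda w_j+2B & \text{if $j$ is odd}.
\end{cases}
\end{equation}
Let $P_j$ be the point whose coordinates $(\alpha,\beta)$ are $(w_j,w_{j-1})$ for odd $j$, and $(w_{j-1},w_j)$ for even $j$. Write $t_j,q_j,\pi_j,\bar\pi_j$ for the values of $t,q,\pi,\bar\pi$ at $P_j$, and set
\[
r_j=H(P_j)=2w_jw_{j-1}-c.
\]

\begin{proposition}\label{prop:vieta}
For all $j\geq 0$, the point $P_j$ lies on the conic $M=\lambda H$, and
\begin{equation}\label{eq:NG}
N(P_j)=(C+S\lambda)\,r_j,\qquad G(P_j)=(2S+C\lambda)\,r_j.
\end{equation}
Hence $r_j$ divides $q_j+1-t_j$ and $\Phi_8(t_j-1)$. If $j$ is odd, then $\deg r_j=4j$ and $\deg q_j=4j+2$, and the leading coefficient of $q_j$ is $Sc^{-2j}$ times a power of $2$.
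\end{proposition}

\begin{proof}
As a quadratic in $\alpha$, the polynomial $M-\lambda H$ has root sum $2\lambda\beta+2A$. As a quadratic in $\beta$, it has root sum $\lambda\alpha+2B$. Each step of \eqref{eq:rec} therefore preserves the conic. Lemma \ref{lem:HM} gives \eqref{eq:NG}, and Lemma \ref{lem:base} gives the divisibility of $\Phi_8(t_j-1)$.

By induction, $w_j$ has degree $2j+1$, and its leading coefficient is $\pm c^{-j}$ times a power of $2$. The remaining claims follow from \eqref{eq:q-ab}.
\end{proof}

Where $\pi=0$, we have $\bar\pi=t$, $N=1-t$, and $2G=(1-i)t^2$ by \eqref{eq:G-pi}. So \eqref{eq:NG} shows that at every root of $\pi_j$,
\begin{equation}\label{eq:root}
(1-i)(C+S\lambda)\,t_j^2=2(2S+C\lambda)(1-t_j).
\end{equation}

\begin{example}[The point $(f,g)=(0,1)$]\label{ex:basic}
Here $(S,C,c,A,B,E)=(1,-1,-1,-1,1,3)$. Put $s=x-1$, so that $\lambda=2s^2+1$. Let $e_j=w_j$ for odd $j$ and $e_j=w_j-1$ for even $j$. Then $e_{-1}=0$, $e_0=s$, and
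\begin{equation}\label{eq:rec-basic}
e_{j+1}+e_{j-1}=
\begin{cases}
2\lambda e_j+4s^2 & \text{if $j$ is even},\\
\lambda e_j & \text{if $j$ is odd}.
\end{cases}
\end{equation}
For odd $j$, we obtain
\begin{align*}
\pi_j&=1+(1+i)e_{j-1}-ie_j, & t_j&=2+2e_{j-1},\\
q_j&=2s^2r_j+t_j-1, & r_j&=1+e_jt_j.
\end{align*}
Every $e_j$ vanishes at $s=0$, so $\pi_j=q_j=r_j=1$ there. For $j=1$,
\[
r_1=8s^4+16s^3+12s^2+4s+1,\qquad q_1=(2s^2+2s+1)(8s^4+8s^3+1).
\]
In particular, (F1) does not hold automatically.
\end{example}

\section{Irreducibility}\label{sec:irreducibility}

In this section, we prove that $r_j$ and $q_j$ are irreducible over $L$ for odd $j\geq 3$. We then show that they remain irreducible at almost all integral points of $\Gamma$. Put $\zeta=(1+i)/\sqrt2$ and $F=\Q(\zeta)$.

\subsection{Two preliminary lemmas}

Define $W_j\in\Z[u]$ by
\[
W_{-1}=W_0=1,\qquad W_{j+1}=uW_j+W_{j-1}.
\]
Up to a change of variable, these polynomials define the trace fields of twist knots, and their irreducibility is a theorem of Hoste--Shanahan \cite{HS01}. We include a short proof.

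\begin{lemma}\label{lem:W}
For $j\geq 1$, the polynomial $W_j$ is irreducible of degree $j$ over $\Q$, and $W_j(0)\neq0$. If $j$ is odd, it is irreducible over $F$.
\end{lemma}

\begin{proof}
Suppose that $\operatorname{Re}u\geq 0$. We have $W_0/W_{-1}=1$ and $W_{j+1}/W_j=u+W_{j-1}/W_j$, so by induction all these ratios have positive real part. Hence every root of $W_j$ has negative real part.

The roots of each monic irreducible factor of $W_j$ thus sum to a negative integer. But $W_j=u^j+u^{j-1}+\cdots$, so the sum of all its roots is $-1$, and there is only one factor. The last claim holds because $[F:\Q]=4$ is prime to $j$.
\end{proof}

The next lemma will exclude a linear factor of $\pi_j$.

\begin{lemma}\label{lem:no-root}
For odd $j\geq 3$, the polynomial $\pi_j\in\Z[i][s]$ of Example \ref{ex:basic} has no root in $\Q(i)$.
\end{lemma}

\begin{proof}
Its constant term is $1$, and its leading coefficient is a unit times a power of $2$. A root $s\in\Q(i)$ is therefore a unit times $(1+i)^{-d}$ for some $d\geq 0$. Let $\nu$ be the valuation at $1+i$, with $\nu(2)=2$.

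\smallskip
\emph{Case $d=0$.} By \eqref{eq:rec-basic}, every $e_\ell$ is a Gaussian integer, and $2\mid e_\ell$ for odd $\ell$. So $\pi_j\equiv1\pmod{1+i}$.

\smallskip
\emph{Case $d\geq 2$.} We have $\nu(\lambda)<0$, $\nu(2\lambda)\leq 0$, and $\nu(e_1)=4-3d<\nu(4s^2)$. By induction, the term containing $\lambda$ in \eqref{eq:rec-basic} always has smaller valuation than the other terms defining $e_{\ell+1}$, and
\[
0>\nu(e_0)\geq\nu(e_1)>\nu(e_2)\geq\nu(e_3)>\cdots.
\]
Thus $\nu(\pi_j)=\nu(e_j)$ is finite.

\smallskip
\emph{Case $d=1$.} Now $2s^2=\pm i$. If $2s^2=i$, then \eqref{eq:root} reads $it_j^2+2t_j-2=0$. Its discriminant $4(1+2i)$ is not a square in $\Q(i)$, which is a contradiction.

If $2s^2=-i$, then \eqref{eq:root} reads $t_j^2-2t_j+2=0$, so $e_{j-1}=(-1\pm i)/2$. Eliminating the odd terms from \eqref{eq:rec-basic} gives
\[
e_{\ell+2}=-(2+4i)e_\ell-e_{\ell-2}-(2+2i)\qquad(\ell\geq 2\text{ even}).
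\]
Consequently $|e_{\ell+2}|>|e_\ell|$ whenever $|e_\ell|\geq\max(2,|e_{\ell-2}|)$. For the two possible values of $s$, the sequence $e_0,e_2,e_4,\ldots$ begins with
\[
\frac{1-i}{2},\ -\frac{9+7i}{2}
\qquad\text{or}\qquad
\frac{-1+i}{2},\ \frac{1-i}{2},\ -\frac{9+7i}{2},
\]
and increases in absolute value from then on. Since $j-1\geq2$, we have $e_{j-1}\neq(-1\pm i)/2$.
\end{proof}

\subsection{Degeneration to a parabola}

The field $L$ has a single place at infinity, of degree $2$. It is induced by the embedding of $L$ in $F((\delta))$ given by
\[
g=\delta^{-1}+\delta/4,\qquad \sqrt2 f=\delta^{-1}-\delta/4,
\]
and $F((\delta))$ is unramified over the completion of $L$. Write $z\sim z'$ if $z/z'\in1+\delta F[[\delta]]$. Then $f\sim g/\sqrt2$, $S\sim(2-\sqrt2)g^2$, and $C\sim\sqrt2S$. It follows that $A\sim2\sqrt2Sg$ and $A^2\sim4(2+\sqrt2)S^3$, and hence
\begin{equation}\label{eq:asymp}
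B\sim\frac{A}{\sqrt2},\qquad Cg\sim\frac A2,\qquad Cf\sim\frac{A}{2\sqrt2},\qquad c\sim\frac{A^2}{2\sqrt2},\qquad E\sim\frac{3A^2}{2}.
\end{equation}
By \eqref{eq:coords}, we have $\pi=va+v'b$, where
\[
v=f+(f-g)i,\qquad v'=g+(g-2f)i\sim\sqrt2\,v.
\]

\begin{lemma}\label{lem:reduction}
Substitute $x=A(u+2)/(2\sqrt2)$. Then $r_j/c$ and $2\pi_j/(vA)$ lie in $F[[\delta]][u]$, and
\[
\frac{r_j}{c}\equiv-W_j^4,\qquad \frac{2\pi_j}{vA}\equiv(-1)^ju\,W_j^2\pmod\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lambda} and \eqref{eq:asymp}, the polynomial $\lambda$ has coefficients in $F[[\delta]]$, and
\begin{equation}\label{eq:lambda-red}
\sqrt2\,\lambda\equiv-(u^2+2)\pmod\delta.
\end{equation}
Multiply $w_j$ by $2/A$ for odd $j$, and by $2\sqrt2/A$ for even $j$. By \eqref{eq:rec}, the resulting polynomials lie in $F[[\delta]][u]$. Their reductions $\omega_j$ satisfy
\[
\omega_{-1}=0,\qquad\omega_0=u+2,\qquad\omega_{j+1}+\omega_{j-1}=4-(u^2+2)\omega_j.
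\]
Put $\sigma_j=\omega_j+\omega_{j-1}-2$. By \eqref{eq:asymp}, the polynomials $r_j/c$ and $2\pi_j/(vA)$ are integral and reduce to $\omega_j\omega_{j-1}-1$ and $\sigma_j$. After multiplication by $4/A^2$, the equation $M=\lambda H$ at $P_j$ reduces to
\[
\sigma_j^2=u^2(1-\omega_j\omega_{j-1}).
\]
It therefore suffices to show that $\sigma_j=(-1)^juW_j^2$.

We have $\sigma_0=u$, $\sigma_1=-u(u+1)^2$, and
\[
\sigma_{j+1}+\sigma_{j-1}=-(u^2+2)\sigma_j-2u^2.
\]
On the other hand, induction gives $W_{j+1}W_{j-1}-W_j^2=(-1)^ju$. Combining this with $W_{j+1}-W_{j-1}=uW_j$ yields
\[
W_{j+1}^2+W_{j-1}^2=(u^2+2)W_j^2+2(-1)^ju.
\]
So $(-1)^juW_j^2$ has the same initial values and the same recurrence as $\sigma_j$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $j\geq3$ be odd. Then $r_j$ and $q_j$ are irreducible in $L[x]$, and their splitting fields are unramified at the infinite place of $L$.
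\end{proposition}

\begin{proof}
We take roots in an algebraic closure of $F((\delta))$. The reductions in Lemma \ref{lem:reduction} have the same degrees as $r_j$ and $\pi_j$. Hence the $u$-coordinates of all roots are integral.

\smallskip
\emph{The polynomial $r_j$.} Let $\xi$ be a root. By Proposition \ref{prop:vieta}, $t_j(\xi)-1$ is a primitive eighth root of unity. So $L(\xi)$ contains $LF$, which has degree $4$ over $L$ because $\Gamma$ is geometrically irreducible. The residue field of $F((\delta))(\xi)$ contains a root of $W_j$, so it has degree at least $j$ over $F$ by Lemma \ref{lem:W}. Therefore
\[
4j\geq[L(\xi):L]=4\,[LF(\xi):LF]\geq4\,[F((\delta))(\xi):F((\delta))]\geq4j.
\]
Equality holds throughout. Thus $r_j$ is irreducible, and $F((\delta))(\xi)$ is unramified.

\smallskip
\emph{The polynomial $\pi_j$.} By Hensel's lemma, $\pi_j$ factors over $F((\delta))$ into a linear factor and a factor of degree $2j$, corresponding to $u$ and $W_j^2$. Let $\xi$ be a root of the second factor. Its $u$-coordinate reduces to a root $\theta\neq0$ of $W_j$. By \eqref{eq:lambda-red}, the values of $(C+S\lambda)/S$ and $(2S+C\lambda)/S$ at $\xi$ reduce to $-\theta^2/\sqrt2$ and $-\theta^2$. Equation \eqref{eq:root} then shows that $t_j(\xi)$ is integral, and that its residue $\tau$ satisfies
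\[
\zeta^{-1}\tau^2+2\tau-2=0.
\]
The discriminant is $4(1+2\zeta^{-1})$. It is not a square in $F$, since $1+2\zeta^{-1}$ has norm $17$. As $j$ is odd, we get $[F(\theta,\tau):F]=2j$. So the second factor is irreducible, and its roots generate unramified extensions of $F((\delta))$.

It follows that if $\pi_j$ is reducible over $L(i)$, then it has a root in $L(i)$. The coefficients of $\pi_j$ are regular at the smooth point $(0,1)$ of $\Gamma$, and its leading coefficient does not vanish there. Such a root would thus be regular at $(0,1)$, and its value would contradict Lemma \ref{lem:no-root}. Hence $\pi_j$ is irreducible over $L(i)$.

\smallskip
\emph{The polynomial $q_j$.} For $\xi$ as in the previous step, $\bar\pi_j(\xi)=t_j(\xi)\neq0$ because $\tau\neq0$. So the conjugate irreducible polynomials $\pi_j$ and $\bar\pi_j$ are not proportional, and $q_j=\pi_j\bar\pi_j$ is irreducible over $L$. Complex conjugation of coefficients is an automorphism of $F((\delta))$ that fixes $L$ and carries $\pi_j$ to $\bar\pi_j$. Hence the roots of $\bar\pi_j$ also generate unramified extensions.
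\end{proof}

\subsection{Specialization}

The set $\Gamma(\Z)$ is too sparse for the usual form of Hilbert's irreducibility theorem. We instead use the standard argument through the following result.

\begin{theorem}[Siegel \cite{Sie29}]\label{thm:siegel}
Let $Y$ be a smooth geometrically irreducible curve over $\Q$ that is closed in an affine space. If $Y$ has infinitely many rational points with bounded denominators, then $Y$ has genus $0$ and at most two geometric points at infinity on its smooth completion.
\end{theorem}

\begin{proposition}\label{prop:special}
Let $j\geq3$ be odd. For all but finitely many $(f,g)\in\Gamma(\Z)$, the specializations of $r_j$ and $q_j$ are irreducible in $\Q[x]$, of degrees $4j$ and $4j+2$.
\end{proposition}

\begin{proof}
Let $Q$ be $r_j$ or $q_j$. Let $\Omega$ be its splitting field over $L$, with Galois group $\mathcal G$. Discard the finitely many points of $\Gamma$ at which $c$, the leading coefficient of $Q$, or the discriminant of $Q$ vanishes.

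At any remaining rational point, the irreducible factors of the specialization of $Q$ correspond to the orbits of a decomposition group $\Delta\subset\mathcal G$ on the roots of $Q$. If the specialization is reducible, then $\Delta\neq\mathcal G$ by Proposition \ref{prop:generic}. Moreover, the point lifts to a rational point of the normalization $\Gamma_\Delta$ of $\Gamma$ in $\Omega^\Delta$.

Suppose that one proper subgroup $\Delta$ occurs for infinitely many points of $\Gamma(\Z)$. The smooth connected curve $\Gamma_\Delta$ has rational points, so it is geometrically irreducible. It is finite over $\Gamma$, so the lifts have bounded denominators. By Proposition \ref{prop:generic}, it is unramified over the two geometric points at infinity of $\Gamma$. It therefore has $2[\mathcal G:\Delta]\geq4$ points at infinity, contradicting Theorem \ref{thm:siegel}.
\end{proof}

\section{Integrality and local conditions}\label{sec:local}

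Fix an odd $j\geq3$, and let $\Lambda$ be the product of the primes up to $8j+2$. The powers of $3+2\sqrt2$ give infinitely many points of $\Gamma(\Z)$ with
\[
(f,g)\equiv(0,1)\pmod\Lambda.
\]
Fix one for which the conclusion of Proposition \ref{prop:special} holds. From now on, $S,C,c,A,B,E$ are integers. We have $c\equiv-1\pmod\Lambda$, so $c$ is odd. The coordinates of $P_j$ lie in $\Z[1/c][x]$, and we must remove their denominators.

\begin{lemma}\label{lem:local}
For every prime $p\mid c\Lambda$, there is an $x_p\in\Z_p$ such that $P_j(x_p)\in\Z_p^2$ and $q_j(x_p)\in\Z_p^\times$.
\end{lemma}

\begin{proof}
If $p\mid\Lambda$, then $P_j$ has $p$-integral coefficients and agrees modulo $p$ with the point in Example \ref{ex:basic}. We may take $x_p=1$.

Now let $p\mid c$, so that $p$ is odd and divides $C$, $S$, or $2S+C$. In these three cases, $E$ is congruent modulo $p$ to $4S^3$, $C^3$, and $4S^3$ respectively. Since $2S^2-C^2=1$, it follows that $p\nmid E$.

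We claim that for every $\alpha_0\in\Z_p$, there is an $x_p\in\Z_p$ with
\begin{equation}\label{eq:target}
w_j(x_p)=\alpha_0,\qquad w_{j-1}(x_p)\in p\Z_p.
\end{equation}
We seek a solution of \eqref{eq:rec} of the form
\[
w_{-1}=0,\qquad w_\ell=cX_\ell\quad(0\leq\ell<j),\qquad w_j=\alpha_0,
\]
with $x=cX_0$. By \eqref{eq:lambda}, we have $c\lambda=-\mu$, where $\mu=E-4BcX_0+2c^2X_0^2$. Put $(\kappa_\ell,d_\ell)=(2,2A)$ for even $\ell$ and $(\kappa_\ell,d_\ell)=(1,2B)$ for odd $\ell$. The recurrence becomes the system
\[
\kappa_\ell\,\mu X_\ell+w_{\ell+1}+w_{\ell-1}-d_\ell=0\qquad(0\leq\ell<j)
\]
of $j$ polynomial equations over $\Z_p$ in $X_0,\ldots,X_{j-1}$. Modulo $p$, the $\ell$-th equation says that $\kappa_\ell EX_\ell$ equals a given constant. The reduced system thus has a solution with invertible Jacobian. Hensel's lemma lifts it to $\Z_p$, which proves the claim.

It remains to choose $\alpha_0$. By \eqref{eq:q-ab} and \eqref{eq:target},
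\[
q_j(x_p)\equiv S(\alpha_0-Cg)^2-2C^2f(\alpha_0-Cg)+2SC^2f^2\pmod p.
\]
If $p\nmid S$, this is a quadratic in $\alpha_0$, and it takes a nonzero value since $p\geq3$. If $p\mid S$, take $\alpha_0=0$. By \eqref{eq:SC}, the value is then $2C^3fg\equiv C^4\equiv1\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions of Lemma \ref{lem:local} are open. By the Chinese remainder theorem, one integer $x_0$ satisfies them for all $p\mid c\Lambda$. We have $r_j(x_0)\neq0$ because $r_j$ is irreducible of degree greater than $1$. Substitute
\[
x=x_0+(c\Lambda)^\ell X
\]
with $\ell$ large. Then both coordinates of $P_j$ lie in $\Z[X]$, and hence so do $t_j$, $q_j$, and $r_j$. Let $t=t_j$ and $q=q_j$. Let $r$ be the primitive part of $r_j$, with positive leading coefficient.

Condition (F1) holds by our choice of $(f,g)$ and because $q$ is a sum of two squares. Condition (F2) and the degrees are given by Proposition \ref{prop:vieta}. Condition (F3) holds with $y=2n$.

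We check (F4). If $p\mid c\Lambda$ and $\ell$ is large, the constant terms of $q_j$ and $r_j$ have smaller $p$-adic valuation than their other coefficients. So $q$ and $r$ reduce to nonzero constants modulo $p$. If $p\nmid c\Lambda$, then $p\nmid 2S$, so the leading coefficient of $q$ is prime to $p$ by Proposition \ref{prop:vieta}. As $r$ is primitive, $qr$ is a nonzero polynomial modulo $p$. Its degree is at most $8j+2<p$, so it does not vanish on all of $\F_p$.
\end{proof}

\section{Classification of ideal families}\label{sec:ideal}

The families above have a cofactor of degree $2$. If the cofactor is constant, then the whole family lies on a single conic of the pencil.

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Take $y$ as in (F3), and put $N=q+1-t$, so that $4N=(t-2)^2+Dy^2$. Modulo $N$, we have
\begin{align*}
\Phi_8(t-1)&\equiv t^4-4qt^2+2q^2=\tfrac18\,(t^4-6Dt^2y^2+D^2y^4),\\
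\Phi_{12}(t-1)&\equiv t^4-4qt^2+q^2=\tfrac1{16}\,(t^4-14Dt^2y^2+D^2y^4).
\end{align*}
There are four possible pairs $(k,D)$. For each, the quartic form in parentheses factors as $\Psi(t,y)\Psi(t,-y)$, with $\Psi$ as below. The last column will be used later.
\[
\begin{array}{c|c|c}
(k,D)&\Psi(t,y)&\Psi-\gamma(t^2+Dy^2)\text{ is degenerate when}\\ \hline
(8,1)&t^2-2ty-y^2&\gamma^2=2\\
(8,2)&t^2+4ty+2y^2&(\gamma-1)^2=2\\
(12,1)&t^2+4ty+y^2&(\gamma-1)^2=4\\
(12,3)&t^2+6ty-3y^2&\gamma^2=4
\end{array}
\]
Since $r$ is irreducible, we may change the sign of $y$ so that $r\mid\Psi(t,y)$. The family is ideal, so $N$ is a constant multiple of $r$. Also $\deg\Psi(t,y)\leq2\max(\deg t,\deg y)=\deg N$. Hence
\begin{equation}\label{eq:conic}
\Psi(t,y)=\gamma\left((t-2)^2+Dy^2\right)\qquad\text{for some }\gamma\in\Q.
\end{equation}

We claim that the quadratic part of this equation is degenerate. Otherwise, it can be written over $\C$ as $\ell_1\ell_2=\text{constant}$, where $\ell_1,\ell_2$ are affine coordinates on the $(t,y)$-plane. A product of two nonconstant polynomials is nonconstant, so the curve $(t(X),y(X))$ lies on a line. The polynomial $t$ is nonconstant by (F2), so this line is defined over $\Q$. It then meets $N=0$ only in points of degree at most $2$. But at a root of $r$, we have $N=0$, and $t-1$ is a primitive $k$-th root of unity, of degree $4$. This proves the claim.

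The table now excludes $k=8$, since $\gamma$ is rational. For $k=12$, evaluate \eqref{eq:conic} at an integer where $t$ and $q$ are integers, which exists by (F4). There $Dy^2\in\Z$, so $y\in\Z$.

If $D=1$, then $t^2+y^2=4q$ forces $t=2m$ and $y=2n$ with $m,n\in\Z$. Equation \eqref{eq:conic} becomes
\[
m^2+4mn+n^2=\gamma\left((m-1)^2+n^2\right),\qquad\gamma\in\{-1,3\},
\]
which is impossible modulo $2$. If $D=3$ and $\gamma=2$, then $t^2\equiv2(t-2)^2\pmod3$, which is also impossible.

So $D=3$ and $\gamma=-2$, and \eqref{eq:conic} is the polynomial identity $3(t+y)^2=8(t-1)$. Put $U=-(t+y)/4$. Then $t=6U^2+1$ and $y=-(6U^2+4U+1)$, which gives $q=(t^2+3y^2)/4=q_{\mathrm{BN}}(U)$.
\end{proof}

\appendix

\section{An explicit family for $j=3$}\label{sec:appendix}

For $j=3$, the polynomials of Example \ref{ex:basic} already form a family. The verification does not need Siegel's theorem.

\begin{proposition}\label{prop:explicit}
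The polynomials
\begin{align*}
t={}&16s^5+16s^4+16s^3+8s^2+2s+2,\\
r={}&512s^{12}+1024s^{11}+1792s^{10}+2048s^9+1856s^8+1408s^7\\
&+800s^6+416s^5+160s^4+48s^3+16s^2+1,\\
q={}&2s^2r+t-1
\end{align*}
form a complete family with embedding degree $8$, discriminant $1$, and $\rho$-value $7/6$.
\end{proposition}

\begin{proof}
The recurrence \eqref{eq:rec-basic} gives
\begin{align*}
e_1&=4s^3+4s^2+2s,\\
e_2&=8s^5+8s^4+8s^3+4s^2+s,\\
e_3&=32s^7+32s^6+48s^5+32s^4+16s^3+8s^2.
\end{align*}
So $(t,r,q)=(t_3,r_3,q_3)$, and (F2) and (F3) hold. Condition (F4) holds because $q(0)=r(0)=1$. It remains to prove irreducibility.

The $2$-adic Newton polygon of $r$ is the segment from $(0,0)$ to $(12,9)$. The only other coefficient on it is that of $s^8$. Hence every root $s$ has valuation $-3/4$, and $8s^4$ reduces to a root of $Z^3+Z^2+1$, which is irreducible over $\F_2$. The field $\Q_2(s)$ thus has ramification index at least $4$ and residue degree at least $3$. So $r$ is irreducible.

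Next, we have
\begin{align*}
\pi_3={}&1+(1+i)s+(4-4i)s^2+(8-8i)s^3+(8-24i)s^4\\
&+(8-40i)s^5-32is^6-32is^7.
\end{align*}
The valuations of its coefficients at $1+i$ are $0,1,5,7,7,7,10,10$. Its Newton polygon has a side through $(1,1)$, $(5,7)$, and $(7,10)$. The six corresponding roots have valuation $-3/2$, and $(1+i)^3s^2$ reduces to a root of $Z^3+Z^2+1$. So $\pi_3$ has an irreducible factor of degree $6$ over $\Q_2(i)$. By Lemma \ref{lem:no-root}, it is irreducible over $\Q(i)$.

Finally, $\pi_3$ and $\bar\pi_3$ are distinct and both have constant term $1$, so they are not proportional. Therefore $q=\pi_3\bar\pi_3$ is irreducible over $\Q$.
\end{proof}

\section*{Table 1}

We compare the complete families of embedding degree $8$ discussed in this paper.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Family & $D$ & $\deg r$ & $\deg q$ & $\rho$-value\\
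\hline\hline
\cite{TN07}, \cite{KSS08} & $1$ & $4$ & $6$ & $3/2$\\
\hline
\cite{BW05} & $3$ & $8$ & $10$ & $5/4$\\
\hline
Proposition \ref{prop:explicit} & $1$ & $12$ & $14$ & $7/6$\\
\hline
Theorem \ref{thm:main}, odd $j\geq3$ & $1$ & $4j$ & $4j+2$ & $1+1/(2j)$\\
\hline
\end{tabular}
\end{center}

\end{document}
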